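\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\w}{\omega}
\newcommand{\wstar}{\omega^*}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\deck}[1]{\mathcal{D}(#1)}
\newcommand{\res}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cf}{\operatorname{cf}}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{myquest}{Question}

\begin{document}

\title[Reconstruction without the Continuum Hypothesis]{The reconstruction of normality and of $\wstar$ without the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two spaces are reconstructions of each other if deleting single points from them produces the same spaces up to homeomorphism. Pitz showed that a normal space can have a non-normal reconstruction provided that $\kappa=\kappa^{<\kappa}$ for some uncountable $\kappa$, and that $\wstar$ is such a space under the Continuum Hypothesis (CH).

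We construct in ZFC a compact Hausdorff space of weight $\cont$ with a non-normal reconstruction. So neither normality nor paracompactness is reconstructible. We also show that $\wstar$ can have a non-normal reconstruction when CH fails. Together with a further result under CH, this answers all three questions in Pitz's paper. The construction also yields compact spaces with arbitrarily many non-homeomorphic reconstructions, answering a question of Gartside, Pitz and Suabedissen.
\end{abstract}

\maketitle

\section{Reconstructing spaces from their cards}

The reconstruction conjecture of Kelly and Ulam predicts that a finite graph on three or more vertices can be recovered from its vertex-deleted subgraphs. Pitz and Suabedissen \cite{PS} carried the problem over to topology. The \emph{cards} of a space $X$ are the spaces $X\setminus\{x\}$ for $x\in X$, and its \emph{deck} $\deck{X}$ is the set of their homeomorphism types. A space $Y$ with $\deck{Y}=\deck{X}$ is a \emph{reconstruction} of $X$. One calls $X$ \emph{reconstructible} if it has no other reconstruction than itself, up to homeomorphism, and one calls a property reconstructible if it passes from each space to all of its reconstructions.

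Among spaces with at least three points, the hereditary separation axioms are reconstructible \cite[Thm.~3.1]{PS}. For normality, the strongest negative result we know of is due to Pitz \cite{Pitz}. He proved that if $\kappa$ is uncountable and $\kappa=\kappa^{<\kappa}$, then removing a $P_\kappa$-point from Negrepontis' compact space $S_\kappa$ gives a non-normal reconstruction of $S_\kappa$. Under CH this applies to $\wstar$, the Stone-\v{C}ech remainder of the integers. He also deduced from \cite{vDKvM} that $\wstar$ is consistently reconstructible. His paper closes with three questions, the first of which appears for normality in \cite[Question~3.2]{PS} as well.

\begin{enumerate}[(Q1)]
\item Does ZFC prove that normality, or paracompactness, is not reconstructible?
\item If $\wstar$ is not reconstructible, must CH hold?
\item Under CH, is $\wstar\setminus\{p,x\}\cong\wstar\setminus\{x\}$ for all $P$-points $p$ and all points $x$?
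\end{enumerate}

Our main result, Theorem~\ref{main}, answers (Q1) positively. For \emph{every} regular uncountable $\kappa$ we construct, in ZFC, a zero-dimensional compact Hausdorff space $X$ of weight $\kappa^{<\kappa}$ with a $P_\kappa$-point $p$ such that $X\setminus\{p\}$ is a non-normal reconstruction of $X$. For $\kappa=\w_1$ the weight is $\cont$. The proofs in \cite{Pitz} obtain their homeomorphisms from the characterisations of $\wstar$ and $S_\kappa$ by Parovi\v{c}enko and Negrepontis, and these characterisations are equivalent to the cardinal assumptions we wish to avoid. We instead build a space in which all cards have one fixed clopen subspace $Z\cong Z\oplus Z$ in common. The remaining part of a card then never has to be identified.

The same construction gives compact Hausdorff spaces with arbitrarily many pairwise non-homeomorphic reconstructions (Theorem~\ref{many}). Gartside, Pitz and Suabedissen \cite[Question~1.2]{GPS} had asked whether a compact space can have more than one reconstruction besides itself.

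Our second main result, Theorem~\ref{mainwstar}, answers (Q2) negatively: it is consistent with $\cont=\aleph_{\w_1}$ that $\wstar\setminus\{p\}$ is a non-normal reconstruction of $\wstar$ for some $P$-point $p$. The model is the one that Bell and Kunen \cite{BK} used to make all ultrafilters have $\pi$-character $\aleph_1$. Along the way we obtain a positive answer to (Q3) in Corollary~\ref{q3}.

Section~\ref{sectools} provides two general lemmas. We construct the building block of our example in Section~\ref{secspace}, study its cards in Section~\ref{seccards}, and derive the ZFC reconstruction results in Section~\ref{secmain}. Sections~\ref{sectowers} and~\ref{secwstar} deal with $\wstar$ and use only Lemma~\ref{absorb} from the earlier material. Section~\ref{secquestions} lists some problems that remain.

\section{What we need about wings and brushes}
\label{sectools}

Ordinals carry the order topology, and $0$ does not count as a limit ordinal. A point is a \emph{$P_\kappa$-point} if any intersection of fewer than $\kappa$ of its neighbourhoods is a neighbourhood of it, and a \emph{$P$-point} if this holds for $\kappa=\w_1$.

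Adapting a term from \cite{Pitz}, we call a non-compact clopen subset of $X\setminus\{x\}$ a \emph{wing} at $x$. Our source of reconstructions is the next lemma. The idea behind it appears in \cite[Thm.~5.3]{GPS}, for wings that are sums of a convergent sequence of pairwise homeomorphic clopen sets.

\begin{mylem}[Absorption Lemma]
\label{absorb}
Let $Z$ be a space which is covered by compact open sets and satisfies $Z\cong Z\oplus Z$. Let $X$ be a non-empty Hausdorff space in which every point has a wing homeomorphic to $Z$. Then $(X\setminus\{x\})\oplus Z\cong X\setminus\{x\}$ for all $x\in X$, and $X\oplus Z$ is a reconstruction of $X$.
\end{mylem}

\begin{proof}
The first assertion holds because $Z$ is a summand of $X\setminus\{x\}$ and $Z\cong Z\oplus Z$. So deleting the points of $X$ from $X\oplus Z$ produces exactly the deck of $X$.

Now let $z\in Z$. Identify $Z$ with one of the wings, so with an open subset of $X$, and choose a compact open $V$ with $z\in V\subseteq Z$. Then $V$ is clopen in both $X$ and $Z$, and exchanging its two copies gives
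\begin{align*}
X\oplus(Z\setminus\{z\})&\cong (X\setminus V)\oplus V\oplus(V\setminus\{z\})\oplus(Z\setminus V)\\
&\cong(X\setminus\{z\})\oplus Z\cong X\setminus\{z\}.\qedhere
\end{align*}
\end{proof}

We also need a way to recognise that two wings are homeomorphic. Let $W$ be a compact Hausdorff space with a distinguished point $o$. A \emph{$W$-brush over} a space $S$ is a Hausdorff space $E$, together with a closed continuous surjection $\pi\colon E\to S$ and homeomorphisms $h_s\colon W\to\pi^{-1}(s)$ for $s\in S$, such that every set $h_s(W\setminus\{o\})$ is open in $E$. The points $o_s=h_s(o)$ are the \emph{roots} of the brush. The preimage of a subspace of $S$ is a $W$-brush over that subspace, and the sum of $W$-brushes over $S$ and $S'$ is a $W$-brush over $S\oplus S'$.

\begin{mylem}
\label{brush}
Let $E$ be a $W$-brush over $S$.
\begin{enumerate}[(a)]
\item Every neighbourhood of $o_s$ contains $\pi^{-1}(G\setminus\{s\})$ for some open $G\ni s$.
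\item The map $s\mapsto o_s$ embeds $S$ as a closed retract of $E$.
\item Every $W$-brush over a space homeomorphic to $S$ is homeomorphic to $E$.
\end{enumerate}
\end{mylem}

\begin{proof}
(a) If $O\ni o_s$ is open, then so is $O\cup\pi^{-1}(s)=O\cup h_s(W\setminus\{o\})$. As $\pi$ is closed, this set contains $\pi^{-1}(G)$ for some open $G\ni s$.

(b) The set of roots has open complement. Hence $\pi$ restricts to a closed continuous bijection from this set onto $S$.

(c) We may assume that the second brush $E'$, with maps $\pi'$ and $h'_s$, is a brush over $S$ itself. Define a bijection $H\colon E\to E'$ by $H(h_s(w))=h'_s(w)$. It is continuous on each of the open sets $h_s(W\setminus\{o\})$. Let $O'$ be an open neighbourhood of $H(o_s)$, and choose $G$ for $O'$ as in (a). The set $C=\{h_s(w):h'_s(w)\notin O'\}$ is compact and misses $o_s$. So $\pi^{-1}(G)\setminus C$ is a neighbourhood of $o_s$, and $H$ maps it into $O'$. Thus $H$ is continuous, and by symmetry so is $H^{-1}$.
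\end{proof}

\section{A compact space of transfinite sequences}
\label{secspace}

Fix a regular uncountable cardinal $\kappa$ and a non-empty compact Hausdorff space $B$. Put $L=\kappa\times B$ and let $K=L\cup\{\infty\}$ be its one-point compactification. The \emph{height} of $a=(\alpha,b)\in L$ is $\hgt a=\alpha$. For $\alpha<\kappa$, the set $L_{\le\alpha}=[0,\alpha]\times B$ is clopen in $K$, and $L_{>\alpha}=L\setminus L_{\le\alpha}$ is homeomorphic to $L$.

The plan is to attach a copy of $K$ to every point of $L$ and to repeat this $\kappa$ times. Iterated attachments of length $\w$ occur in \cite[\S2.2]{PS}, and our treatment of limit stages is in the spirit of Fedorchuk's resolutions \cite{Fed}. The difficulty lies with the points that appear at the very end. Nothing is attached to them, so their wings have to be assembled from the earlier limit stages.

Let $R=R(\kappa,B)$ be the set of all sequences $x\colon\xi\to L$ with $\xi\le\kappa$. We write $|x|=\xi$ for the length of $x$, and call $x$ \emph{short} if $|x|<\kappa$. We write $t\sqsubseteq x$ if $t$ is an initial segment of $x$, and put $[t]=\{x\in R:t\sqsubseteq x\}$. For a sequence $t\cat a$ of successor length let
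\[
N(t\cat a)=\bigcup\{[t\cat a']:a'\in L,\ \hgt a'\le\hgt a\}.
\]
Since $[t\cat a]\subseteq N(t\cat a)\subseteq[t]$, we have $N(s')\subseteq N(s)$ whenever $s\sqsubseteq s'$ are of successor length.

For $s\in R$ of limit length, a limit ordinal $\mu<|s|$ and $b\in B$, define
\[
E(s,\mu,b)=[(s\res\mu)\cat(0,b)]\setminus N(s\res(\mu+2)).
\]
This set is contained in $[s\res\mu]\setminus[s\res(\mu+2)]$. So for fixed $s$, the sets $E(s,\mu,b)$ are disjoint from each other and from $[s]$. We denote their union by $E(s)$.

For short $t$ define $\varphi_t\colon R\to K$ by
\[
\varphi_t(y)=
\begin{cases}
y(|t|)&\text{if } y\in[t]\setminus\{t\},\\
(0,b)&\text{if $|t|$ is a limit and $y\in E(t,\mu,b)$ for some $\mu$},\\
\infty&\text{otherwise.}
\end{cases}
\]
We give $R$ the coarsest topology in which all the maps $\varphi_t$ are continuous. Note that $\varphi_t(t)=\infty$. The following facts are read off from the definition.

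\begin{enumerate}
\item Suppose $t\not\sqsubseteq x$, and let $r$ be the longest common initial segment of $t$ and $x$. Then $\varphi_r$ is constant on $[t]$, with a value different from $\varphi_r(x)$. Hence every set $[t]$ is closed, and the maps $\varphi_r$ separate the points of $R$.
\item If $|t|$ is not a limit, then $\varphi_t^{-1}(L)=[t]\setminus\{t\}$. So this set is open, and $N(t\cat a)=\varphi_t^{-1}(L_{\le\hgt a})$ is clopen for every $a\in L$.
\item If $t$ is short and of limit length, then $\varphi_t$ equals $\infty$ outside $[t\res\w]$.
\end{enumerate}

\begin{mythm}
\label{compact}
The space $R$ is compact Hausdorff. If $B$ is zero-dimensional, then so is $R$.
\end{mythm}

The proof rests on a formula that relates the maps belonging to different limit stages. Let $\rho\colon K\to K$ be the continuous map which is the identity on $L_{\le0}$ and equals $\infty$ elsewhere.

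\begin{mylem}
\label{formula}
Let $t$ be short and of limit length, and let $\mu<|t|$ be a limit ordinal. For all $y\notin[t\res(\mu+\w)]$ we have
\[
\varphi_t(y)=
\begin{cases}
\infty&\text{if } y\in N(t\res(\mu+2)),\\
\rho(\varphi_{t\res\mu}(y))&\text{otherwise.}
\end{cases}
\]
\end{mylem}

\begin{proof}
Such a point $y$ lies neither in $[t]$ nor in any $E(t,\nu,b)$ with $\nu>\mu$. If $y\in N(t\res(\mu+2))$, then it lies in no $E(t,\nu,b)$ with $\nu\le\mu$ either, so $\varphi_t(y)=\infty$. If $y\in[t\res\mu]\setminus N(t\res(\mu+2))$, then both sides equal $(0,b)$ when $y$ extends $(t\res\mu)\cat(0,b)$, and both equal $\infty$ when there is no such $b$. Finally, let $y\notin[t\res\mu]$. Then only the sets $E(t,\nu,b)=E(t\res\mu,\nu,b)$ with $\nu<\mu$ can contain $y$. So $\varphi_t(y)=\varphi_{t\res\mu}(y)$, and this value is fixed by $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
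By fact (1), the maps $\varphi_t$ embed $R$ in a power of $K$. This gives everything except compactness.

Let $\mathcal U$ be an ultrafilter on $R$, and for short $t$ let $\ell(t)\in K$ be the limit of $\varphi_t$ along $\mathcal U$. Define $x\in R$ recursively by $x(\xi)=\ell(x\res\xi)$, continuing for as long as $\xi<\kappa$ and this value lies in $L$. To see that $\mathcal U$ converges to $x$ we must show that $\ell(t)=\varphi_t(x)$ for all short $t$. For $t\sqsubseteq x$ this holds by construction. Together with fact (1), it follows that
\[
[t]\notin\mathcal U\quad\text{whenever } t\not\sqsubseteq x.
\]

If $t\not\sqsubseteq x$ and $|t|$ is not a limit, then fact (2) now gives $\ell(t)=\infty=\varphi_t(x)$. So the desired equality holds for all $t$ of non-limit length. By fact (2) again, a set of the form $N(t\res(\mu+2))$ belongs to $\mathcal U$ if and only if it contains $x$.

It remains to consider $t\not\sqsubseteq x$ of limit length. Let $r$ be the longest common initial segment of $t$ and $x$. If $r$ is finite, then $t\res\w\not\sqsubseteq x$, and fact (3) gives $\ell(t)=\infty=\varphi_t(x)$. Otherwise $|r|=\mu+n$ with $\mu$ a limit and $n<\w$. Then $t\res\mu\sqsubseteq x$ and $t\res(\mu+\w)\not\sqsubseteq x$. Hence the formula of Lemma~\ref{formula} is valid at $x$ and on a member of $\mathcal U$. If $x\in N(t\res(\mu+2))$, it gives $\ell(t)=\infty=\varphi_t(x)$. If not, it gives
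\[
\ell(t)=\rho(\ell(t\res\mu))=\rho(\varphi_{t\res\mu}(x))=\varphi_t(x).\qedhere
\]
\end{proof}

We finish this section by checking that $R$ is self-similar.

\begin{mylem}
\label{cones}
If $t$ has successor length, then the map $\tau_t\colon[t]\to R$ given by $\tau_t(t\cat y)=y$ is a homeomorphism.
\end{mylem}

\begin{proof}
As $|t|+\kappa=\kappa$, the map is a bijection between compact Hausdorff spaces. So it suffices to show that $\varphi_r\circ\tau_t$ is continuous for every short $r$. If $|r|$ is not a limit, this map is the restriction of $\varphi_{t\cat r}$ to $[t]$.

Let $|r|$ be a limit. The set $N=N(t\cat r(0))$ is clopen by fact (2), and $\varphi_r\circ\tau_t$ equals $\infty$ on $[t]\setminus N$ by fact (3). We claim that it agrees with $\varphi_{t\cat r}$ on $N$. If $\nu<|t|$ is a limit, then $N\subseteq N((t\cat r)\res(\nu+2))$, so $N$ misses all the sets $E(t\cat r,\nu,b)$. The other limit ordinals below $|t\cat r|$ are the ordinals $|t|+\mu$ with $\mu<|r|$ a limit, and $\tau_t$ maps $E(t\cat r,|t|+\mu,b)$ onto $E(r,\mu,b)$. The claim follows.
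\end{proof}

\section{Wings in the cards of $R$}
\label{seccards}

We take the empty sequence $\emptyset$ as the distinguished point of $R$, and put
\[
Z=R\setminus\{\emptyset\}=\varphi_\emptyset^{-1}(L).
\]
This section is devoted to the following theorem.

\begin{mythm}
\label{wings}
The space $Z$ is an $R$-brush over $\kappa\times B$ with projection $\varphi_\emptyset$, and every point of $R$ has a wing homeomorphic to $Z$.
\end{mythm}

We first identify the pieces from which these wings are made. For $\alpha<\kappa$ let $R_\alpha=R\setminus\varphi_\emptyset^{-1}(L_{\le\alpha})$, a clopen neighbourhood of $\emptyset$.

\begin{mylem}
\label{pieces}
Let $t$ be short and $\alpha<\kappa$.
\begin{enumerate}[(a)]
\item The map $\varphi_\emptyset$ makes $Z$ an $R$-brush over $L$, and $\varphi_t$ makes $\varphi_t^{-1}(L_{>\alpha})$ an $R$-brush over $L_{>\alpha}$. In particular, $\varphi_t^{-1}(L_{>\alpha})\cong Z$.
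\item There is a homeomorphism $R\to R_\alpha$ which fixes $\emptyset$.
\end{enumerate}
\end{mylem}

\begin{proof}
(a) The maps $\varphi_t$ are closed because $R$ is compact, and they remain closed when restricted to full preimages. The fibres in question are sets $[s]$ with $s$ of successor length. By Lemma~\ref{cones} and fact (2), such a set is a copy of $R$ with distinguished point $s$, and $[s]\setminus\{s\}$ is open. The last assertion follows from Lemma~\ref{brush}(c).

(b) By (a) we have $R_\alpha\setminus\{\emptyset\}\cong Z$, and $Z$ is not compact as it maps onto $L$. Extend the homeomorphism to the one-point compactifications.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wings}]
The first assertion is part of Lemma~\ref{pieces}. If $x$ is short, then $O=\varphi_x^{-1}(L_{>0})$ is an open copy of $Z$ which misses $x$, and $O\cup\{x\}=[x]\setminus\varphi_x^{-1}(L_{\le0})$ is closed. So $O$ is a wing at $x$.

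Now let $|x|=\kappa$. The set $\Lambda$ of limit ordinals below $\kappa$ is closed in $\kappa$ and has order type $\kappa$, so $\Lambda\times B\cong L$. Define $\pi\colon E(x)\to\Lambda\times B$ by sending $E(x,\mu,b)$ to $(\mu,b)$. By Lemma~\ref{brush}(c), it is enough to show that $E(x)$ is clopen in $R\setminus\{x\}$ and that $\pi$ makes it an $R$-brush.

The open sets $R\setminus[x\res\lambda]$ with $\lambda\in\Lambda$ cover $R\setminus\{x\}$, and
\[
E(x)\setminus[x\res\lambda]=E(x\res\lambda)=\varphi_{x\res\lambda}^{-1}(L_{\le0})\setminus[x\res\lambda].
\]
Hence $E(x)$ is clopen in $R\setminus\{x\}$. On the displayed open set, the second coordinates of $\pi$ and $\varphi_{x\res\lambda}$ agree. So the second coordinate of $\pi$ is continuous.

For $\xi<\kappa$, the set $N_\xi=N(x\res(\xi+2))$ is a clopen neighbourhood of $x$. It misses $E(x,\mu,b)$ if $\mu\le\xi$, and contains it if $\mu>\xi$. Thus
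\[
\pi^{-1}\big((\Lambda\cap[0,\xi])\times B\big)=E(x)\setminus N_\xi,
\]
and this set is compact and open. The sets $\Lambda\cap[0,\xi]$ and their complements form a subbase of $\Lambda$, so the first coordinate of $\pi$ is continuous too. Moreover, $\Lambda\times B$ is covered by open sets with compact preimages, and therefore $\pi$ is closed.

Finally, consider the fibre $E(x,\mu,b)=[t]\setminus N_\mu$, where $t=(x\res\mu)\cat(0,b)$. If $t\neq x\res(\mu+1)$, the fibre is all of $[t]$. If $t=x\res(\mu+1)$, it is $\tau_t^{-1}(R_\alpha)$ with $\alpha=\hgt x(\mu+1)$. In either case, Lemmas~\ref{cones} and~\ref{pieces}(b) give a homeomorphism from $R$ onto the fibre which takes $\emptyset$ to $t$. Removing $t$ from the fibre leaves $([t]\setminus\{t\})\setminus N_\mu$, which is open by fact (2).
\end{proof}

\section{Normality is non-reconstructible in ZFC}
\label{secmain}

We can now prove our main result.

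\begin{mythm}
\label{main}
For every regular uncountable cardinal $\kappa$ there are a zero-dimensional compact Hausdorff space $X$ of weight $\kappa^{<\kappa}$ and a $P_\kappa$-point $p\in X$ such that $X\setminus\{p\}$ is a non-normal reconstruction of $X$. In particular, some compact Hausdorff space of weight $\cont$ has a non-normal reconstruction.
\end{mythm}

For a non-empty clopen set $A\subseteq B$ put $Z_A=\varphi_\emptyset^{-1}(\kappa\times A)$. This is a clopen subset of $Z$ and an $R$-brush over $\kappa\times A$. It is the increasing union of the compact open sets $Z_A\setminus R_\alpha$ for $\alpha<\kappa$.

\begin{mylem}
\label{recs}
If $A\cong A\oplus A$, then $Z_A\cong Z_A\oplus Z_A$, and $R\oplus Z_A$ is a reconstruction of $R$ which contains a closed copy of $\kappa\times A$.
\end{mylem}

\begin{proof}
The homeomorphism and the closed copy come from Lemma~\ref{brush}(c) and (b). By Theorem~\ref{wings}, every point of $R$ has a wing homeomorphic to $Z_A$. So the Absorption Lemma applies.
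\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B=(\kappa+1)\times2^\w$. Then $B\cong B\oplus B$, and so $Z\cong Z\oplus Z$ by Lemma~\ref{recs}. The space $R$ is compact and zero-dimensional by Theorem~\ref{compact}. There are $(\kappa\cdot\cont)^{<\kappa}=\kappa^{<\kappa}$ short sequences and $K$ has weight $\kappa$, so $R$ has weight at most $\kappa^{<\kappa}$. Equality holds, since for each cardinal $\lambda<\kappa$ the sets $[t]\setminus\{t\}$ with $t$ of length $\lambda+1$ form a family of at least $\kappa^\lambda$ disjoint non-empty open sets.

Let $X$ be the one-point compactification of $(\w\times R)\oplus Z$, a zero-dimensional space of the same weight. Let $p=(0,\emptyset)\in\w\times R$. The decreasing clopen sets $\{0\}\times R_\alpha$ have intersection $\{p\}$, so they form a base at $p$, and $p$ is a $P_\kappa$-point.

Every point of $X$ has a wing homeomorphic to $Z$. For points of $\w\times R$ this follows from Theorem~\ref{wings}, and for the point at infinity we take the summand $Z$. By the Absorption Lemma,
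\[
X\setminus\{p\}\cong\big(X\setminus(\{0\}\times R)\big)\oplus Z\cong X\oplus Z
\]
is a reconstruction of $X$.

By Lemma~\ref{brush}(b), this reconstruction contains a closed copy of $\kappa\times(\kappa+1)$, which is well known not to be normal. Indeed, by the Pressing Down Lemma every neighbourhood of the closed set $\{(\alpha,\alpha):\alpha<\kappa\}$ contains the square of a tail of $\kappa$, so its closure meets $\kappa\times\{\kappa\}$. Finally, for $\kappa=\w_1$ we have $\kappa^{<\kappa}=\cont$.
\end{proof}

\begin{mycor}
\label{properties}
Let $\mathcal P$ be a closed-hereditary property which all compact Hausdorff spaces have. If $\mathcal P$ fails for $\kappa\times H$, for some regular uncountable $\kappa$ and some compact Hausdorff $H$, then $\mathcal P$ is not reconstructible. In particular, normality, collectionwise normality, paracompactness, metacompactness and realcompactness are not reconstructible.
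\end{mycor}

\begin{proof}
Apply Lemma~\ref{recs} with $A=B=H\times2^\w$. The listed properties all fail for $\w_1\times(\w_1+1)$, which is countably compact but neither compact nor normal.
\end{proof}

Varying the set $A$ in Lemma~\ref{recs} produces different reconstructions of one and the same space.

\begin{mythm}
\label{many}
For every infinite cardinal $\lambda$ there is a zero-dimensional compact Hausdorff space with at least $\lambda$ pairwise non-homeomorphic reconstructions.
\end{mythm}

\begin{proof}
We first show that $\beta Z_A\setminus Z_A\cong A$ for every non-empty clopen $A\subseteq B$. Let $S\cong\kappa\times A$ be the set of roots of $Z_A$, and let $f\colon Z_A\to[0,1]$ be continuous and zero on $S$. For $n\geq1$, consider the set of points of $\kappa\times A$ on whose fibre $f$ takes a value of at least $1/n$. By Lemma~\ref{brush}(a) this set has no accumulation point, so it is finite by countable compactness. Hence $f$ vanishes outside one of the compact sets $Z_A\setminus R_\alpha$. As $f$ was arbitrary, $\beta Z_A\setminus Z_A$ lies in the closure of $S$.

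Since $S$ is a closed retract of $Z_A$, it follows that $\beta Z_A\setminus Z_A\cong\beta S\setminus S$. By Glicksberg's theorem \cite{Gl}, the Stone-\v{C}ech compactification of a pseudocompact product is the product of the Stone-\v{C}ech compactifications. So $\beta(\kappa\times A)=(\kappa+1)\times A$, and $\beta S\setminus S\cong A$.

Now let $\kappa=\w_1$ and let $B$ be the one-point compactification of the sum of the Cantor cubes $A_i=\{0,1\}^{\w_i}$ for $i<\lambda$. By Lemma~\ref{recs}, each $R\oplus Z_{A_i}$ is a reconstruction of $R$. Its Stone-\v{C}ech remainder has weight $\aleph_i$, so no two of them are homeomorphic.
\end{proof}

Pitz and Suabedissen also ask about reconstructions of separable normal spaces \cite[Question~3.2]{PS}. The next observation shows that no ZFC construction can make the space in Theorem~\ref{main} separable.

\begin{myprop}
\label{separable}
Assume $2^{\aleph_0}<2^{\aleph_1}$. Every reconstruction of an infinite separable compact Hausdorff space is normal.
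\end{myprop}

\begin{proof}
Suppose that such a space $X$, with countable dense set $D$, has a non-normal reconstruction. An infinite space whose cards are all $T_3$, and one of whose cards is normal, is itself normal \cite[Thm.~3.1]{PS}. So no card of $X$ is normal, and hence no point of $X$ is a $G_\delta$. The \v{C}ech--Posp\'{\i}\v{s}il theorem \cite[3.12.11]{Eng} then gives $|X|\ge2^{\aleph_1}$.

On the other hand, every card of a non-reconstructible compact Hausdorff space has a two-point compactification \cite[Thm.~5.3]{PS}. Taking neighbourhoods of the two added points with disjoint closures, we find for each $x\in X$ open sets $U,V\subseteq X$ with $\overline U\cap\overline V=\{x\}$. The pair $(U\cap D,V\cap D)$ determines $x$. So $|X|\le2^{\aleph_0}$, a contradiction.
\end{proof}

\section{Towers in $\wstar$}
\label{sectowers}

We view the points of $\wstar$ as free ultrafilters on $\w$. For $a,b\subseteq\w$, we write $a^*$ for the clopen set determined by $a$, and $a\subseteq^*b$ if $a\setminus b$ is finite. A \emph{pseudo-intersection} of a family $F\subseteq\mathcal P(\w)$ is a set $a$, possibly finite, with $a\subseteq^*b$ for all $b\in F$. We use two classical facts.

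\begin{enumerate}
\setcounter{enumi}{3}
\item A countable family whose finite subfamilies have infinite intersections has an infinite pseudo-intersection.
\item If $a_n\subseteq^*b_m$ for all $n,m\in\w$, then some $c$ satisfies $a_n\subseteq^*c\subseteq^*b_m$ for all $n,m$. Hence disjoint open $F_\sigma$-subsets of $\wstar$ have disjoint closures.
\end{enumerate}

By a \emph{tower} we mean the union of a strictly increasing $\w_1$-sequence of clopen subsets of $\wstar$; no maximality is required. By fact (4), every non-empty clopen set contains a tower. Towers will take over the role of $Z$. The first two lemmas of this section should be regarded as known, and we prove them to make clear that they do not depend on CH.

\begin{mylem}[Folklore]
\label{unique}
All towers are homeomorphic. If $T$ is a tower, then $T\cong T\oplus T\cong T\oplus\wstar$.
\end{mylem}

\begin{proof}
Let $(a_\alpha)_{\alpha<\w_1}$ and $(b_\alpha)_{\alpha<\w_1}$ be sequences of infinite sets which are strictly increasing modulo finite sets. We construct bijections $h_\beta\colon a_\beta\to b_\beta$ such that for $\alpha<\beta$, the map $h_\beta$ agrees with $h_\alpha$ at almost all points of $a_\alpha$. The induced homeomorphisms $a_\beta^*\to b_\beta^*$ then extend each other, and their union is a homeomorphism between the two towers.

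Choose $h_0$ arbitrarily. For $\beta=\alpha+1$, delete finitely many pairs from $h_\alpha$ to obtain a partial injection from $a_\beta$ to $b_\beta$. Its domain and range are co-infinite in these sets, so it extends to a bijection $h_\beta$.

For a limit $\beta$, fix a strictly increasing sequence $(\alpha_n)$ cofinal in $\beta$. Let $g_{-1}=\emptyset$, and obtain $g_n$ from $g_{n-1}$ by adding all pairs $(k,h_{\alpha_n}(k))$ with $k\in (a_{\alpha_n}\cap a_\beta)\setminus\operatorname{dom}g_{n-1}$ and $h_{\alpha_n}(k)\in b_\beta\setminus\operatorname{ran}g_{n-1}$. By induction, $g_n$ is a partial injection from $a_\beta$ to $b_\beta$ which differs from $h_{\alpha_n}$ in finitely many pairs. From $\bigcup_ng_n$ delete one pair of $g_{n+1}\setminus g_n$ for each $n$. What remains still contains almost all of each $g_n$, and its domain and range are co-infinite in $a_\beta$ and $b_\beta$. Extend it to a bijection $h_\beta$.

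For the second assertion, split $\wstar$ into non-empty clopen sets $U$ and $U'$, and pick towers $T\subseteq U$ and $T'\subseteq U'$. Then $T\cup T'$ and $T\cup U'$ are towers as well, and $U'\cong\wstar$.
\end{proof}

The idea of the next lemma goes back to Warren's work on the Stone-\v{C}ech compactification of an uncountable discrete space \cite{Warren}.

\begin{mylem}
\label{towernonnormal}
No tower is normal.
\end{mylem}

\begin{proof}
Let $T=\bigcup_{\alpha<\w_1}C_\alpha$ with $C_\alpha$ clopen and strictly increasing. For $\xi<\w_1$ and $n<\w$ choose pairwise disjoint non-empty clopen sets $D_{\xi,n}\subseteq C_{\xi+1}\setminus C_\xi$ and points $d_{\xi,n}\in D_{\xi,n}$. As in the usual construction of an Aronszajn tree \cite[II.5.9]{Kunen}, fix injections $e_\alpha\colon\alpha\to\w$ for $\alpha<\w_1$ such that $e_\beta\res\alpha$ and $e_\alpha$ differ in only finitely many places whenever $\alpha<\beta$. Let $P_\alpha$ and $Q_\alpha$ be the sets of accumulation points of
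\[
\{d_{\xi,n}:\xi<\alpha,\ n=e_\alpha(\xi)\}\quad\text{and}\quad\{d_{\xi,n}:\xi<\alpha,\ n\neq e_\alpha(\xi)\},
\]
respectively. They are disjoint by fact (5). For $\alpha<\beta$ we have $P_\beta\cap C_\alpha=P_\alpha$ and $Q_\beta\cap C_\alpha=Q_\alpha$. So $P=\bigcup_\alpha P_\alpha$ and $Q=\bigcup_\alpha Q_\alpha$ are disjoint closed subsets of $T$.

Suppose that $U\supseteq P$ and $V\supseteq Q$ are disjoint and open, and put $M=\{(\xi,n):d_{\xi,n}\in U\}$. By compactness of $C_\alpha$, almost all of the first displayed set lies in $U$, and almost all of the second lies in $V$. So $M\cap(\alpha\times\w)$ differs from the graph of $e_\alpha$ by a finite set, for every $\alpha$. In particular $M$ is uncountable, and hence $M\cap(\alpha\times\{n\})$ is infinite for some $\alpha<\w_1$ and $n<\w$. This contradicts the injectivity of $e_\alpha$.
\end{proof}

We now give a criterion for a point to have a tower as a wing. The closures of such wings are the simple almost clopen sets of type $\w_1$ studied by Dow and Shelah \cite{DS}, and the construction of wings at points of character $\aleph_1$ goes back to Fine and Gillman \cite{FG}. Our criterion puts no bound on the character.

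Call a family $F\subseteq\mathcal P(\w)$ \emph{tame} if it has an infinite pseudo-intersection, and any countably many pseudo-intersections of $F$ are almost contained in a single one.

\begin{mylem}
\label{criterion}
If $x\in\wstar$ is the union of an increasing sequence $(F_\alpha)_{\alpha<\w_1}$ of tame families, then some tower is a wing at $x$.
\end{mylem}

\begin{proof}
We may assume the following.
\begin{enumerate}
\item[$(\star)$] Any countably many pseudo-intersections of $F_0$, none of which is in $x$, are almost contained in a single set that is not in $x$.
\end{enumerate}
If $x$ is a $P$-point, this is automatic. Otherwise some countable subfamily of $x$ has no pseudo-intersection in $x$. After discarding an initial part of the sequence, this subfamily is contained in $F_0$, and $(\star)$ follows from tameness.

We construct sets $a_\alpha\notin x$ for $\alpha<\w_1$, strictly increasing modulo finite sets and starting with $a_0=\emptyset$, such that $a_\beta\setminus a_\alpha$ is a pseudo-intersection of $F_\alpha$ whenever $\alpha<\beta$.

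Given $a_\alpha$, choose $\gamma\ge\alpha$ with $\w\setminus a_\alpha\in F_\gamma$, and an infinite pseudo-intersection $c$ of $F_\gamma$. Passing to one of two infinite halves of $c$, we may assume $c\notin x$. Then $a_{\alpha+1}=a_\alpha\cup c$ is as required.

Let $\beta$ be a limit. For each $\alpha<\beta$, tameness gives a pseudo-intersection $c_\alpha$ of $F_\alpha$ which almost contains $a_\gamma\setminus a_\alpha$ for all $\gamma<\beta$. By $(\star)$, some $u\notin x$ almost contains all $a_\gamma$ with $\gamma<\beta$. By fact (5) there is a set $a_\beta$ with
\[
a_\gamma\subseteq^*a_\beta\subseteq^*u\cap(a_\alpha\cup c_\alpha)\quad\text{for all }\alpha,\gamma<\beta.
\]
Then $a_\beta\notin x$ and $a_\beta\setminus a_\alpha\subseteq^*c_\alpha$, which completes the recursion.

The tower $T=\bigcup_\alpha a_\alpha^*$ is open, non-compact and misses $x$. If $b\in x$, then $b\in F_\alpha$ for some $\alpha$, so $T\setminus b^*=a_\alpha^*\setminus b^*$ is compact. Hence $T$ is closed in $\wstar\setminus\{x\}$.
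\end{proof}

\section{Reconstructions of $\wstar$ when CH fails}
\label{secwstar}

Our aim in this section is the following answer to (Q2).

\begin{mythm}
\label{mainwstar}
Assume GCH, and let $\theta>\w_1$ be a cardinal of cofinality $\w_1$. There is a ccc forcing extension in which $\cont=\theta$ and, for some $P$-point $p$, the space $\wstar\setminus\{p\}$ is a non-normal reconstruction of $\wstar$. In particular, it is consistent that CH fails and $\wstar$ is not reconstructible.
\end{mythm}

The reconstruction will be a tower. We begin by determining when this is possible, which also explains the restriction on $\theta$.

\begin{myprop}
\label{towerrec}
A tower is a reconstruction of $\wstar$ if and only if every point of $\wstar$ has a wing which is a tower. In this case $\cf(\cont)=\w_1$.
\end{myprop}

\begin{proof}
Let $T=\bigcup_{\alpha<\w_1}C_\alpha$ be a tower. If every point has a tower as a wing, then $T\cong\wstar\oplus T$ is a reconstruction of $\wstar$ by Lemmas~\ref{unique} and~\ref{absorb}. Conversely, suppose that $\wstar\setminus\{x\}\cong T\setminus\{y\}$, where $y\in C_\alpha$. Then $T\setminus C_\alpha$ is clopen in $T\setminus\{y\}$. Its image is a wing at $x$ and the union of a strictly increasing $\w_1$-sequence of compact open sets, so it is a tower.

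If $T$ itself is a wing at $x$ and $U\ni x$ is open, then $T\setminus U$ is compact, so $C_{\alpha+1}\setminus C_\alpha\subseteq U$ for some $\alpha$. Thus a point with a tower as a wing has $\pi$-character at most $\aleph_1$. Bell and Kunen \cite{BK} proved in ZFC that some point of $\wstar$ has $\pi$-character at least $\cf(\cont)$. The last assertion follows.
\end{proof}

Under CH, every point of $\wstar$ is an increasing union of $\w_1$ countable families, and these are tame by facts (4) and (5). Also, every $P$-point then has a decreasing clopen base of length $\w_1$, so its complement is a tower. Hence Lemma~\ref{criterion} and Proposition~\ref{towerrec} give another proof of Pitz's reconstruction theorem for $\wstar$. They also settle (Q3).

\begin{mycor}
\label{q3}
\textnormal{[CH].} If $p\in\wstar$ is a $P$-point, then $\wstar\setminus\{p,x\}\cong\wstar\setminus\{x\}$ for every $x\in\wstar$.
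\end{mycor}

\begin{proof}
We may assume $x\ne p$. Let $U$ be a clopen neighbourhood of $p$ which misses $x$. Then $T=U\setminus\{p\}$ is a tower, so $T\cong T\oplus U$ by Lemma~\ref{unique}. Therefore $\wstar\setminus\{p,x\}\cong T\oplus(\wstar\setminus\{x\})$. By Lemmas~\ref{criterion}, \ref{unique} and~\ref{absorb}, this is homeomorphic to $\wstar\setminus\{x\}$.
\end{proof}

The iteration below, and the idea of writing an ultrafilter as a union of $\w_1$ families from intermediate models, are due to Bell and Kunen \cite{BK}. Lemma~\ref{criterion} allows us to turn this decomposition into a wing.

\begin{proof}[Proof of Theorem \ref{mainwstar}]
The cardinal $\theta$ is singular of cofinality $\w_1$. So we can choose regular cardinals $\lambda_\alpha<\theta$ for $\alpha<\w_1$, with supremum $\theta$, such that $\lambda_\alpha>\mu_\alpha^+$, where $\mu_\alpha=\aleph_1+\sup_{\beta<\alpha}\lambda_\beta$. Recall that if $\lambda$ is uncountable and $\lambda^{<\lambda}=\lambda$, then some ccc poset of size $\lambda$ forces Martin's Axiom (MA) together with $\cont=\lambda$ \cite[VIII.6.3]{Kunen}.

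Let $(\mathbb P_\alpha)_{\alpha\le\w_1}$ be the finite support iteration which uses such a poset for $\lambda_\alpha$ at stage $\alpha$. This is legitimate: by induction $\mathbb P_\alpha$ is ccc and has a dense subset of size at most $\mu_\alpha$, so by GCH it forces $\cont\le\mu_\alpha^+<\lambda_\alpha$ and $\lambda_\alpha^{<\lambda_\alpha}=\lambda_\alpha$. Let $G$ be generic for $\mathbb P_{\w_1}$, and put $G_\alpha=G\cap\mathbb P_\alpha$ and $V_\alpha=V[G_\alpha]$. By the ccc, every countable sequence of subsets of $\w$ in $V[G]$ belongs to some $V_\alpha$ with $\alpha<\w_1$. In particular $\cont=\theta$ in $V[G]$. Note also that
\begin{enumerate}
\item[$(\star\star)$] for $\alpha\le\beta<\w_1$, the model $V_{\beta+1}$ satisfies MA and $|\mathcal P(\w)\cap V_\alpha|<\cont$.
\end{enumerate}

We first show that Lemma~\ref{criterion} applies to every point $x$ of $\wstar$ in $V[G]$. Fix a name $\dot x$ for $x$. Let $F_\alpha$ consist of the interpretations of those nice $\mathbb P_\alpha$-names $\dot b$ for subsets of $\w$ for which some $q\in G_\alpha$ satisfies $q\Vdash_{\mathbb P_{\w_1}}\dot b\in\dot x$. The forcing relation is defined in $V$, so $F_\alpha\in V_\alpha$. The families $F_\alpha$ increase and are contained in $x$. Each $b\in x$ has a nice $\mathbb P_\alpha$-name $\dot b$ for some $\alpha<\w_1$, and a condition in $G$ forcing $\dot b\in\dot x$ belongs to $G_\beta$ for some countable $\beta\ge\alpha$. So $x=\bigcup_{\alpha<\w_1}F_\alpha$.

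Finite subfamilies of $F_\alpha$ have infinite intersections, so by $(\star\star)$ the family $F_\alpha$ has an infinite pseudo-intersection in $V_{\alpha+1}$. Let $(c_n)_{n\in\w}$ be a sequence of pseudo-intersections of $F_\alpha$ in $V[G]$. It lies in $V_{\beta+1}$ for some $\beta\ge\alpha$. For $b\in F_\alpha$ let $f_b(n)$ be the least $k$ with $c_n\setminus k\subseteq b$. By $(\star\star)$, some $g\in\w^\w$ in $V_{\beta+1}$ eventually dominates all the functions $f_b$. Then $\bigcup_n(c_n\setminus g(n))$ is a pseudo-intersection of $F_\alpha$ which almost contains each $c_n$. Thus $F_\alpha$ is tame in $V[G]$.

By Lemma~\ref{criterion}, Proposition~\ref{towerrec} and Lemma~\ref{towernonnormal}, every tower in $V[G]$ is a non-normal reconstruction of $\wstar$. It remains to find a $P$-point whose complement is a tower. In $V[G]$, we choose a $\subseteq^*$-decreasing sequence of infinite sets $u_\alpha$, for $\alpha<\w_1$, such that $u_\alpha\subseteq^*b$ or $u_\alpha\subseteq^*\w\setminus b$ for each $b\in\mathcal P(\w)\cap V_\alpha$. At step $\alpha$, take an infinite pseudo-intersection $u$ of the earlier terms. It lies in $V_{\beta+1}$ for some $\beta\ge\alpha$. In that model, take a free ultrafilter $y\ni u$, and use $(\star\star)$ to find an infinite pseudo-intersection $u_\alpha$ of $\{u\}\cup(y\cap V_\alpha)$.

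The sets $u_\alpha^*$ form a decreasing clopen base at a single point $p$, which is therefore a $P$-point. As $p$ is not isolated, this base is not eventually constant. So $\wstar\setminus\{p\}$ is a tower.
\end{proof}

\section{Questions}
\label{secquestions}

By Proposition~\ref{towerrec}, towers can witness that $\wstar$ is not reconstructible only when $\cont$ has cofinality $\w_1$. Other values of $\cont$ would need a different kind of wing.

\begin{myquest}
Can $\wstar$ be non-reconstructible when $\cf(\cont)>\w_1$, for instance when $\cont=\aleph_2$?
\end{myquest}

We also do not know how small the space in Theorem~\ref{main} can be made. Its weight has to be uncountable, since all of its cards must be non-normal, and Proposition~\ref{separable} restricts its density.

\begin{myquest}
Does ZFC prove that some compact Hausdorff space of weight $\aleph_1$ has a non-normal reconstruction?
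\end{myquest}

\begin{myquest}
Is it consistent that some infinite separable compact Hausdorff space has a non-normal reconstruction?
\end{myquest}

\end{document}
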